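\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ha}{\operatorname{Ha}}
\newcommand{\Car}{\operatorname{Car}}

\begin{document}

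\title[Supersingular places and the Frey--Mazur problem]{Supersingular places and the Frey--Mazur problem at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve of genus $g$ in characteristic $p$, with $p$ larger than a constant that depends only on $g$. We show that a non-isotrivial elliptic curve over $K$ is determined up to isogeny by the Galois action on its $p$-torsion points, and up to geometric isogeny by its finite set of supersingular places.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the isogeny theorem, an elliptic curve $E$ over a global field is determined up to isogeny by the Galois action on one of its Tate modules. The Frey--Mazur conjecture, which goes back to a question in \cite{Mazur}, predicts that over $\Q$ the finite module $E[\ell]$ already suffices when the prime $\ell$ exceeds an absolute constant. Its geometric form concerns non-isotrivial elliptic curves over the function field $K=k(B)$ of a curve $B$, and asks for a bound on $\ell$ in terms of the genus of $B$.

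In characteristic $0$ the geometric conjecture is a theorem of Bakker and Tsimerman \cite{BT}. Their bound depends only on the gonality of $B$, and their proof uses hyperbolic geometry. In characteristic $p$, Sajadi \cite{Sajadi} has recently treated semistable curves and torsion of order prime to $p$, with a bound that depends on the genus and on $p$.

This paper settles the case $\ell=p$. Here much less information seems to be available, because a non-isotrivial curve is ordinary and $E[p](\bar K)$ is cyclic of order $p$. The two-dimensional representation is replaced by a single character
\[
\chi_E:\Aut(\bar K/K)\to \F_p^\times .
\]
We show that the conclusion holds nevertheless (Theorem \ref{FM}): {\sl If $p$ is larger than a constant depending only on the genus of $B$, then two non-isotrivial elliptic curves $E_1$, $E_2$ over $K$ with $\chi_{E_1}=\chi_{E_2}$ are $K$-isogenous.} No assumption is made on their heights, on their reduction types, or on the separability of their $j$-invariants.

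We deduce this from a statement that does not involve torsion points. Take $k$ algebraically closed, and let $S(E)\subset B(k)$ be the finite set of points at which $j(E)$ takes a supersingular value. For $p$ large in terms of the genus, {\sl the set $S(E)$ determines $E$ up to isogeny over $\bar K$}. In fact, for any fixed $\varepsilon>0$, it is enough that
\[
|S(E_1)\cap S(E_2)|\geq (\tfrac12+\varepsilon)\,|S(E_1)\cup S(E_2)|;
\]
see Theorem \ref{SS}.

The proof has two parts. Put $m=(p-1)/2$. The Kodaira--Spencer isomorphism turns the Hasse invariant into an $m$-fold differential $\theta$ on the $j$-line. Its $m$-th root $\eta=dq/q$ lives on the Igusa curve $Y$ and is fixed by the Cartier operator. In the first part we observe that this kills one Taylor coefficient of $\theta$ at each supersingular point, in every local coordinate. Hence two separating functions $j_1$, $j_2$ with many common supersingular places satisfy the differential equation
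\[
j_2^*\theta=\pm j_1^*\theta .
\]

The second and longer part shows that all solutions of small genus come from isogenies (Theorem \ref{ODE}). A solution gives a correspondence $C$ on $Y$ which preserves $\eta$ up to a scalar. If the genus is small, $C$ has many branches through the cusps or the elliptic points. On the other hand, for any correspondence that preserves $\eta$ in this sense, the tangencies forced at the supersingular points use up almost all of the self-intersection allowed by the Hodge index theorem (Proposition \ref{ssineq}). This leaves little room for other singularities. The resulting bound is too weak when $C$ has small degree, so we apply it to weighted sums of Hecke translates of $C$ and to the components of a high iterate of $C$.

Several of the ingredients have a history. The reduction to estimates at cusps and elliptic points is the strategy of \cite{BT}; see also \cite{KS}. The form $\eta$ is familiar from the theory of modular forms modulo $p$ (cf. \cite[\S 5]{Gross}). The logarithmic derivative in the first part resembles the auxiliary functions used for unique range sets of meromorphic functions, as in \cite{FR}. Global intersection numbers are compared with their supersingular part in \cite{CO} and \cite{MST}. The use of weighted sums of Hecke operators is modelled on the amplification method \cite{IS}, and the monodromy argument which separates Hecke translates is in the spirit of \cite{Edixhoven}.

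The paper is organized as follows. In \S 2 we collect the properties of $\theta$ and of the Igusa curve. The differential equation is derived in \S 3. In \S 4 we introduce horizontal correspondences and prove the intersection inequalities. The main theorems are stated and proved in \S 5. An appendix contains the facts about Hecke translates that are needed there.

\section{Preliminaries}

Let $p>13$ be a prime, let $m=(p-1)/2$, and let $k$ be an algebraically closed field of characteristic $p$. Write $X=\mathbb P^1_k$ for the $j$-line. For $j\in k$ let $2w(j)$ be the number of automorphisms of the corresponding elliptic curve; thus $w(0)=3$, $w(1728)=2$, and $w(j)=1$ otherwise. Put $\iota(j)=1$ if $j$ is supersingular and $\iota(j)=0$ if not. The Eichler--Deuring mass formula reads $\sum_j \iota(j)/w(j)=m/6$. The number of supersingular values other than $0$ and $1728$ is $h=\lfloor p/12\rfloor$.

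A function field will mean a function field in one variable over $k$. An element $j$ of such a field is {\sl separating} if $dj\neq 0$.

\subsection{The Hasse invariant as a differential}

\subsubsection{}
If $\vartheta$ is a non-zero rational section of $(\Omega^1)^{\otimes m}$ on a smooth projective curve of genus $g$, we set
\[
\alpha_P(\vartheta)=1+\ord_P(\vartheta)/m,\qquad\hbox{so that}\qquad \sum\nolimits_P(\alpha_P(\vartheta)-1)=2g-2 .
\]

On the compactified moduli stack of elliptic curves over $k$, the Hasse invariant $\Ha$ is a section of $\underline\omega^{p-1}$. It has $q$-expansion $1$, and its zeros are simple and are the supersingular points (\cite[12.4]{KM}). The Kodaira--Spencer isomorphism $\underline\omega^2\simeq \Omega^1(\log\infty)$ takes the square of the canonical differential of the Tate curve to $dq/q$ (\cite[A1.3]{Katz}). Let $\theta$ be the image of $\Ha$ under its $m$-th power. We view $\theta$ as a rational $m$-fold differential on $X$ and put $\alpha_j=\alpha_j(\theta)$.

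\begin{lemma}\label{theta}
We have $\theta=(dq/q)^m$ at $\infty$, so $\alpha_\infty=0$. For $j\in k$,
\[
\alpha_j=\frac{m+\iota(j)}{m\,w(j)} .
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Let $z$ be a local parameter of $X$ at $j$, and let $t$ be a parameter on the universal deformation of the corresponding curve. Up to units, $z=t^{w(j)}$ and $\theta=t^{\iota(j)}dt^m=t^{m+\iota(j)}(dz/z)^m$.
\end{proof}

\subsection{The Igusa curve}\label{igusa}

Let $Y\to X$ be the cyclic cover of degree $m$, with $Y$ smooth and projective, on which $\theta$ acquires an $m$-th root $\eta\in\Omega^1_{k(Y)}$. Its Galois group $G=\mu_m\subset\F_p^\times$ acts on $\eta$ by scalars. The cover is tame, and it is unramified away from $0$, $1728$ and the supersingular points. It is totally ramified over the $h$ supersingular values other than $0$ and $1728$, since $\theta$ has simple zeros there. We denote by $\Sigma\subset Y(k)$ the set of the $h$ points above these values. It follows that $Y$ is connected and that
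\[
\deg \Omega^1_Y\leq mh .
\]

There are $m$ points above $\infty$, the {\sl cusps}, and $G$ permutes them simply transitively. At a cusp $x$ we have $\eta=\res_x\cdot\, dq/q$, and $x\mapsto\res_x$ is a bijection from the cusps to $\mu_m$. This expansion also shows that the Cartier operator satisfies
\[
\Car(\eta)=\eta .
\]

\subsection{Pull-backs}

\subsubsection{}
Let $K$ be a function field of genus $g$ and let $j\in K$ be separating of degree $d$. For a place $P$, let $e_P$ be the ramification index of $j$, and let $z$ be a local parameter of $X$ at $j(P)$. The integer $f_P=1+\ord_P(dz/z)$ is non-negative, and it vanishes exactly when $p\nmid e_P$. We have
\begin{equation}\label{alpha}
\alpha_P(j^*\theta)=e_P\,\alpha_{j(P)}+f_P .
\end{equation}
Denote by $n_\infty(j)$ the number of distinct poles of $j$. For $w=2,3$, denote by $n_w(j)$ the number of places with $j(P)\in k$, $w(j(P))=w$ and $e_P<w$.

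\begin{lemma}\label{szpiro}
We have $d/6\leq 2g-2+n_\infty(j)+n_2(j)+n_3(j)$.
\end{lemma}

\begin{proof}
By (\ref{alpha}) and Lemma \ref{theta},
\[
2g-2\geq -n_\infty(j)+\sum_{j(P)\neq\infty}\Big(\frac{e_P}{w(j(P))}-1\Big)+\sum_{j(P)\neq\infty}\frac{e_P\,\iota(j(P))}{m\,w(j(P))} .
\]
The first sum is at least $-n_2(j)-n_3(j)$. The second is $d/6$ by the mass formula.
\end{proof}

\begin{lemma}\label{match}
Suppose that $j_1,j_2\in K$ are separating and that $j_2^*\theta=\pm j_1^*\theta$. Let $e_1$, $e_2$ be their ramification indices at a place $P$.

a) If $j_1(P)=\infty$ and $p\nmid e_1$, then $j_2(P)=\infty$ and $p\nmid e_2$.

b) If $j_1(P)\in k$ and $e_1<w(j_1(P))$, then $j_2(P)=j_1(P)$ and $e_2=e_1$.
\end{lemma}

\begin{proof}
The number (\ref{alpha}) is the same for $j_1$ and $j_2$. It is $0$ exactly in the situation of (a), and it lies in $(0,1)$ exactly in the situation of (b). In the latter, the three possibilities $(w,e)=(3,1),(2,1),(3,2)$ give three different values, since $m>3$.
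\end{proof}

\section{Common supersingular places}

In this section we pass from supersingular places to a differential equation.

\subsection{The differential equation}

\subsubsection{}\label{setR}
Let $K$ be a function field of genus $g$, and let $j_1,j_2\in K$ be separating of degrees $d_1$, $d_2$. Let $S_i$ be the set of places at which $j_i$ takes a supersingular value. Let $R$ be the set of places at which $j_1$ or $j_2$ is ramified or takes one of the values $0$, $1728$, $\infty$. The Hurwitz formula gives
\begin{equation}\label{counts}
|S_i|\geq hd_i-(2g-2+2d_i),\qquad |R|\leq 4g-4+5(d_1+d_2).
\end{equation}
Outside $R$, the differential $j_i^*\theta$ has no poles, and its zeros are simple and are the points of $S_i$.

\begin{lemma}\label{taylor}
Let $P\in S_i\smallsetminus R$ and let $t$ be any local parameter at $P$. Then $j_i^*\theta=c\,t\,(1+O(t^2))\,dt^m$ with $c\in k^\times$.
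\end{lemma}

\begin{proof}
Write $j_i^*\theta=ct(1+bt+\cdots)dt^m$ and put $t=s^m$. Over $k((s))$ this differential has an $m$-th root
\[
c'\,\big(s^m+(b/m)s^{2m}+\cdots\big)\,ds,\qquad c'\in k^\times .
\]
The root is a pull-back of $\eta$, so it is fixed by $\Car$. Since $2m=p-1$ and $\Car(s^{p-1}ds)=ds$, a comparison of the coefficients of $ds$ gives $b=0$.
\end{proof}

\begin{proposition}\label{dichotomy}
Either $j_2^*\theta=\pm j_1^*\theta$, or
\[
2\,|S_1\cap S_2|\leq |S_1\cup S_2|+10\,(g+d_1+d_2).
\]
\end{proposition}

\begin{proof}
Put $f=j_2^*\theta/j_1^*\theta\in K^\times$. Suppose first that $df\neq 0$. The poles of $df/f$ are simple, and they lie in $R$ or in the symmetric difference of $S_1$ and $S_2$. By Lemma \ref{taylor}, $df/f$ vanishes on $(S_1\cap S_2)\smallsetminus R$. Therefore
\[
|S_1\cap S_2|-|R|\leq 2g-2+|R|+|S_1\cup S_2|-|S_1\cap S_2|,
\]
and (\ref{counts}) gives the inequality.

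Suppose now that $df=0$. In a finite separable extension of $K$, choose $m$-th roots $\eta_i$ of $j_i^*\theta$, and put $\phi=\eta_2/\eta_1$. Since $\phi^m=f$ we have $d\phi=0$, so $\phi=\phi_0^p$. Applying $\Car$ to $\eta_2=\phi_0^p\eta_1$ gives $\eta_2=\phi_0\eta_1$. Hence $\phi\in\F_p^\times$ and $f=\pm1$.
\end{proof}

\section{Horizontal correspondences}

We now study curves in $Y\times Y$ along which the two pull-backs of $\eta$ are proportional. All implied constants in this section are absolute.

\subsection{Correspondences on the Igusa curve}

\subsubsection{}
For $x\in Y(k)$ we fix a local parameter $s_x$. At a cusp we take $s_x=q$. At any other point we choose $s_x$ with $s_x^{r}=j-j(x)$, where $r$ is the ramification index of $Y\to X$ at $x$. Let $\Lambda_x$ be an algebraic closure of $k((s_x))$, with valuation normalized by $v(s_x)=1$, and let $\xi_x\in Y(\Lambda_x)$ be the tautological point.

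A non-constant point $\zeta\in Y(\Lambda_x)$ specializes to a point $y\in Y(k)$, its {\sl center}. We put $v(\zeta)=v(s_y(\zeta))$. For $\zeta\neq\zeta'$ we put
\[
\langle\zeta,\zeta'\rangle=v\big(s_y(\zeta)-s_y(\zeta')\big)
\]
if both points have center $y$, and $\langle\zeta,\zeta'\rangle=0$ if their centers differ.

\subsubsection{}\label{corr}
By a {\sl correspondence} we mean a finite sum $A=\sum a_DD$ with real $a_D\geq0$, where the $D\subset Y\times Y$ are distinct integral curves both of whose projections are finite and separable. Let $d_1(D)$, $d_2(D)$ be the degrees of the projections, and extend $d_1$, $d_2$ linearly. We set
\[
|A|=d_1(A)+d_2(A),\qquad \|A\|^2=\sum a_D^2\,|D| .
\]

Let $\xi$ be a non-constant point of $Y$ with values in an algebraically closed field. We denote by $A(\xi)$ the set of $\zeta$ such that $(\xi,\zeta)$ lies on one of the $D$, and we give $\zeta$ the weight $a_\zeta=a_D$. A branch of $D$ at $(x,y)$ on which $s_x$, $s_y$ have orders $e$, $e'$ accounts for $e$ points of $D(\xi_x)$. Each of them has center $y$ and $v(\zeta)=e'/e$. Thus, for fixed $x$ in the first two formulas and fixed $y$ in the third,
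\begin{equation}\label{degrees}
\sum_{\zeta\in A(\xi_x)}a_\zeta=d_1(A),\quad
\sum_{\zeta\in A(\xi_x)}a_\zeta^2\leq\|A\|^2,\quad
\sum_x\sum_{\substack{\zeta\in A(\xi_x)\\ \text{center }y}}a_\zeta v(\zeta)=d_2(A).
\end{equation}

We write $A'A$ for the usual composition of cycles, with $A$ applied first. As weighted sets, $(A'A)(\xi)=\sum_{\zeta\in A(\xi)}a_\zeta A'(\zeta)$. If $\zeta\in Y(\Lambda_x)$ is non-constant with center $y$, there is a $k$-isomorphism $\Lambda_y\simeq\Lambda_x$ which takes $\xi_y$ to $\zeta$ and multiplies valuations by $v(\zeta)$. It takes $A'(\xi_y)$ to $A'(\zeta)$. This is the source of all the multiplicativity properties below.

Finally, we put
\[
\E_x(A)=\sum a_\zeta a_{\zeta'}\langle\zeta,\zeta'\rangle\geq 0,
\]
where the sum is over ordered pairs of distinct points of $A(\xi_x)$.

\begin{proposition}\label{hodge}
We have $\sum_x\E_x(A)\leq 2d_1(A)d_2(A)+mh\,\|A\|^2$.
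\end{proposition}

\begin{proof}
A formal equation of $D$ at $(x,y)$ is the Weierstrass polynomial $W=\prod(s_y-s_y(\zeta))$, where $\zeta$ runs over the points of $D(\xi_x)$ with center $y$. For $D\neq D'$, taking resultants shows that the pairs in $D(\xi_x)\times D'(\xi_x)$, summed over all $x$, contribute $a_Da_{D'}(D\cdot D')$.

The expressions $(\partial W/\partial s_y)\,ds_y$ define a section of $(\mathcal O(D)\otimes\pr_2^*\Omega^1_Y)|_D$. It is non-zero because $\pr_1$ is separable on $D$. The length of its zero scheme at $(x,y)$ is the valuation of the discriminant of $W$. So the pairs within $D(\xi_x)$ contribute $a_D^2(D^2+d_2(D)\deg\Omega^1_Y)$. Altogether,
\[
\sum\nolimits_x\E_x(A)=(A\cdot A)+\deg\Omega^1_Y\cdot\sum a_D^2\,d_2(D).
\]
The Hodge index theorem gives $(A\cdot A)\leq2d_1(A)d_2(A)$ (\cite[Ex. V.1.9]{Hartshorne}).
\end{proof}

\subsection{Definitions and lifts}

\begin{definition}
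A correspondence is {\sl horizontal} with multiplier $u\in\F_p^\times$ if it is invariant under the diagonal action of $G$, and $\pr_2^*\eta=u\cdot\pr_1^*\eta$ on each of its components.
\end{definition}

Sums of horizontal correspondences with the same multiplier are horizontal. So are compositions, and their multipliers multiply.

\subsubsection{}\label{lift}
Let $D_0\subset X\times X$ be an integral curve whose coordinate functions $j_1$, $j_2$ are separating. Suppose that $j_2^*\theta=u^mj_1^*\theta$ for some $u\in\F_p^\times$. A lift of a separating function $j$ to $Y$ amounts to an $m$-th root of $j^*\theta$. We can therefore map $D_0\times_{j_1,X}Y$ rationally to $Y\times Y$ by
\[
(j_1,j_2,\eta_1)\mapsto\big((j_1,\eta_1),(j_2,u\eta_1)\big).
\]
The closure $D$ of the image is a reduced horizontal correspondence with multiplier $u$, and it has the same bidegree as $D_0$. We call it the {\sl lift} of $D_0$ with multiplier $u$. For non-constant $\xi$, the function $j$ maps $D(\xi)$ bijectively onto the set of $j'$ with $(j(\xi),j')\in D_0$.

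\subsection{The supersingular points}

\subsubsection{}
Let $A$ be horizontal and let $x\in\Sigma$. We say that $\zeta\in A(\xi_x)$ is {\sl regular} if its center $y$ lies in $\Sigma$ and $j(\zeta)-j(y)$ is a uniformizer of the subfield $k((s_x^m))$ of $\Lambda_x$. In that case $v(\zeta)=1$. Let $b_{xy}(A)$ be the total weight of the regular points of $A(\xi_x)$ with center $y$, and set
\[
b(A)=\frac1h\sum_{x,y\in\Sigma}b_{xy}(A),\qquad \delta(A)=\Big(1+\frac1p\Big)|A|-2b(A).
\]
By (\ref{degrees}), the matrix $(b_{xy})$ has row sums at most $d_1(A)$ and column sums at most $d_2(A)$. Hence $\delta(A)\geq0$. Note that $\delta$ is linear in $A$.

\begin{proposition}\label{ssineq}
For every horizontal correspondence $A$,
\[
\sum_{x\notin\Sigma}\E_x(A)\leq |A|\,\delta(A)+p^2\,\|A\|^2 .
\]
\end{proposition}

\begin{proof}
Fix $x,y\in\Sigma$. A regular point $\zeta\in A(\xi_x)$ with center $y$ satisfies
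\[
s_y(\zeta)\in c\,s_x\,\big(1+s_x^mk[[s_x^m]]\big)
\]
for some $c\in k^\times$. The form $\eta$ vanishes to order $m$ at $x$ and at $y$. So the leading terms in $\zeta^*\eta=u\,\xi_x^*\eta$ determine $c^{m+1}$, and there are at most $m+1$ possible values of $c$. Any two of these points have $\langle\zeta,\zeta'\rangle\geq1$, and $\langle\zeta,\zeta'\rangle\geq m+1$ if they have the same $c$. By the Cauchy--Schwarz inequality, their contribution to $\E_x(A)$ is at least
\[
\Big(1+\frac m{m+1}\Big)b_{xy}^2-(m+1)\sum a_\zeta^2 .
\]
We sum over $x$, $y$ and use $\sum b_{xy}^2\geq b(A)^2$ to obtain
\[
\sum_{x\in\Sigma}\E_x(A)\geq\Big(2-\frac1{m+1}\Big)b(A)^2-(m+1)h\,\|A\|^2 .
\]
Now subtract this from the inequality of Proposition \ref{hodge}. Since $2b(A)\leq|A|$, we have $b(A)^2/(m+1)\leq|A|^2/p$ and
\[
2d_1(A)d_2(A)-2b(A)^2\leq\tfrac12\big(|A|^2-4b(A)^2\big)\leq|A|\,\big(|A|-2b(A)\big).
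\]
The coefficient of $\|A\|^2$ is $(2m+1)h\leq p^2$.
\end{proof}

We will say that $A$ has {\sl type} $(d,\beta)$ if $d_1(A),d_2(A)\leq d$ and $b(A)\geq(1-\beta)d$. This implies $\delta(A)\leq2(\beta+1/p)d$.

\begin{lemma}\label{type}
If $A$ and $A'$ have types $(d,\beta)$ and $(d',\beta')$, then $A'A$ has type $(dd',\beta+\beta')$.
\end{lemma}

\begin{proof}
Degrees multiply. By \ref{corr}, we have $b_{xz}(A'A)\geq\sum_yb_{xy}(A)b_{yz}(A')$. Put $c_y=\sum_xb_{xy}(A)\leq d$ and $c'_y=\sum_zb_{yz}(A')\leq d'$. Then $c_yc'_y\geq d'c_y+dc'_y-dd'$. Averaging over $y$ gives $b(A'A)\geq d'b(A)+d\,b(A')-dd'$.
\end{proof}

\subsection{Cusps and elliptic points}

\subsubsection{}\label{cusps}
Let $A$ be horizontal with multiplier $u$ and let $x$ be a cusp. We set
\[
\Xi(A)=\sum a_\zeta\sqrt{v(\zeta)},
\]
where the sum is over the points of $A(\xi_x)$ whose center is a cusp. For a positive rational number $\rho$ which is a $p$-adic unit, let $\Xi_\rho(A)$ be the part of this sum given by the $\zeta$ with $v(\zeta)=\rho$ whose center $y$ satisfies
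\begin{equation}\label{residue}
\rho\cdot\res_y=u\cdot\res_x .
\end{equation}
At most one cusp $y$ satisfies this equation. By $G$-invariance, $\Xi$ and $\Xi_\rho$ do not depend on $x$.

If $\zeta$ comes from a branch at a pair of cusps with orders $e$, $e'$ prime to $p$, then (\ref{residue}) holds with $\rho=e'/e$, as one sees by taking residues in $\zeta^*\eta=u\,\xi_x^*\eta$. A branch of this kind, of weight one, contributes $\sqrt{ee'}$ to $\Xi_{e'/e}$. By \ref{corr},
\begin{equation}\label{ximult}
\Xi_\rho(A'A)\geq\sum_{\rho_1\rho_2=\rho}\Xi_{\rho_1}(A')\,\Xi_{\rho_2}(A).
\end{equation}
If every point of $A(\xi_x)$ is centered at a cusp, then $\Xi(A'A)=\Xi(A')\Xi(A)$.

\subsubsection{}
For $w=2,3$, let $o_w\in\{1728,0\}$ be the point with $w(o_w)=w$. Let $F_w\subset Y(k)$ be the fiber over $o_w$ and let $r$ be the ramification index there, so $r|F_w|=m$. For $x\in F_w$ we set
\[
\mu_w(A)=\sum a_\zeta\min(1,v(\zeta)),
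\]
where the sum is over the points of $A(\xi_x)$ with center in $F_w$.

Choose $\tau\in\Lambda_x$ with $\tau^{w-1}=j(\xi_x)-o_w$. We call $\zeta\in A(\xi_x)$ {\sl special} if it has center in $F_w$, if $v(\zeta)=1$, and if $j(\zeta)\in k((\tau))$. Let $\nu_w(A)$ be the total weight of the special points. As $G$ is transitive on $F_w$, neither $\mu_w$ nor $\nu_w$ depends on $x$. We have
\begin{equation}\label{mumult}
\nu_w(A)\leq\mu_w(A)\leq|A|,\qquad \mu_w(A'A)\geq\mu_w(A')\,\mu_w(A).
\end{equation}

\begin{proposition}\label{three}
For a horizontal correspondence $A$, put $Q=|A|\,\delta(A)+p^2\|A\|^2$. Then
\[
{\rm (a)}\ \ \sum_\rho\Xi_\rho(A)^2\ll Q/p,\qquad
{\rm (b)}\ \ \mu_w(A)^2\ll Q,\qquad
{\rm (c)}\ \ \nu_w(A)^2\ll Q/p .
\]
\end{proposition}

\begin{proof}
In each case we bound part of the left side of Proposition \ref{ssineq} from below.

(a) Two points counted by the same $\Xi_\rho$ have the same center, so $\langle\zeta,\zeta'\rangle\geq\rho$. Hence, for a cusp $x$,
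\[
\E_x(A)\geq\sum\nolimits_\rho\Xi_\rho(A)^2-\sum a_\zeta^2\,v(\zeta),
\]
with the last sum over the points centered at cusps. Add this over the $m$ cusps. By the third formula of (\ref{degrees}), applied to $\sum a_D^2D$, the subtracted terms add up to at most $m\|A\|^2$.

(b) Points with the same center satisfy $\langle\zeta,\zeta'\rangle\geq\min(1,v(\zeta))\min(1,v(\zeta'))$. So $\E_x(A)\geq\mu_w(A)^2/|F_w|-\|A\|^2$ for $x\in F_w$. Add this over $F_w$.

(c) Let $x\in F_w$. A special point $\zeta$ with center $y$ is defined over a tame extension of $k((s_x))$, and $s_y(\zeta)=cs_x+\cdots$ with $c\in k^\times$. The form $\eta$ has order $a-1$ at the points of $F_w$, where $a=r\alpha_{o_w}$. As before, $y$ determines $c^a$. So there are at most $a|F_w|=m\alpha_{o_w}\leq p$ possible pairs $(y,c)$.

Let $\zeta\neq\zeta'$ be special points with the same pair $(y,c)$. Put $z=j(\zeta)-o_w$ and $z'=j(\zeta')-o_w$. These are elements of $k[[\tau]]$ of order $w-1$ with the same leading coefficient. They are distinct, since $\zeta$ is determined by $j(\zeta)$ and $\zeta^*\eta$. Write $z'/z=1+\lambda\tau^i+\cdots$ with $\lambda\neq0$ and $i\geq1$. Near $o_w$, the differential $\theta$ is a unit times $(j-o_w)^{m\alpha_{o_w}}(dj/(j-o_w))^m$. Therefore
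\[
1=\frac{j(\zeta')^*\theta}{j(\zeta)^*\theta}=1+\Big(m\alpha_{o_w}+\frac{mi}{w-1}\Big)\lambda\tau^i+\cdots .
\]
By Lemma \ref{theta}, the integer $wm\alpha_{o_w}$ is $m$ or $m+1$, so it is $\pm m$ modulo $p$. Thus $p$ divides one of the positive integers $wi\pm(w-1)$, and $i\geq(p-2)/3$. Since $s_y(\zeta')/s_y(\zeta)=1+(\lambda/r)\tau^i+\cdots$ and $v(\tau)\geq r/2$, we get $\langle\zeta,\zeta'\rangle\geq r(p-2)/6$. Consequently
\[
\E_x(A)\geq\frac{r(p-2)}6\Big(\frac{\nu_w(A)^2}{p}-\|A\|^2\Big).
\]
Add this over $F_w$ and use $r|F_w|=m$.
\end{proof}

\subsection{Hecke correspondences}

\subsubsection{}
Let $n$ be squarefree and prime to $p$, and put $\psi(n)=\prod_{\ell|n}(\ell+1)$. The modular curve $X_0(n)$ over $k$ is irreducible. It maps birationally onto the curve $\Phi_n(j,j')=0$ in $X\times X$, which has bidegree $(\psi(n),\psi(n))$, and its two maps to $X$ are \'etale outside the fibers over $0$, $1728$, $\infty$ (\cite{Igusa}). The roots of $\Phi_n(j(q),j')$ are the elements $j(\gamma q^{b/a})$ with $ab=n$ and $\gamma^a=1$. In particular $j'^*\theta=n^m\,j^*\theta$.

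We write $T_n$ for a lift of this curve in the sense of \ref{lift}. Its multiplier can be chosen freely among the $u\in\F_p^\times$ with $u^m=n^m$, and the next lemma holds for each choice.

\begin{lemma}\label{hecke}
a) $T_n$ has type $(\psi(n),2/h)$.

b) If $n=ab$, then $\Xi_{b/a}(T_n)\geq\sqrt n$.

c) If $\ell\neq p$ is a prime with $\ell\equiv1\bmod 12$, then $\nu_w(T_\ell A)\geq\nu_w(A)$ for every horizontal $A$.
\end{lemma}

\begin{proof}
There are $h\psi(n)$ points of $X_0(n)$ at which $j$ is supersingular and different from $0$, $1728$. At all of them $j'$ is supersingular, and at no more than $2\psi(n)$ of them $j'\in\{0,1728\}$. Each of the others gives a regular point. This shows (a). Part (b) follows from the list of roots above and \ref{cusps}.

For (c), let $E$ have invariant $o_w$. Since $2w$ divides $\ell-1$, the group $\Aut(E)=\mu_{2w}$ preserves a subgroup $H$ of order $\ell$. It then acts on $E/H$, so $j(E/H)=o_w$. The pair $(E,H)$ has the same deformations and the same automorphisms as $E$ and as $E/H$. Hence both maps $X_0(\ell)\to X$ are \'etale at this point. It follows that there is a power series $\phi\in k[[z]]$ of order one with $\Phi_\ell(o_w+z,o_w+\phi(z))=0$. If $\zeta$ is special, then so is the point of $T_\ell(\zeta)$ with invariant $o_w+\phi(j(\zeta)-o_w)$.
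\end{proof}

\section{The isogeny theorems}

\subsection{Statement of the results}

For an elliptic curve $E$ over a function field, $S(E)$ denotes the set of places at which $j(E)$ takes a supersingular value. We can now state the two main theorems.

\begin{theorem}\label{SS}
For every $g\geq0$ and $\varepsilon>0$ there is a constant $p_0(g,\varepsilon)$ with the following property. Let $K$ be a function field of genus at most $g$ over an algebraically closed field of characteristic $p\geq p_0(g,\varepsilon)$. If $E_1$, $E_2$ are non-isotrivial elliptic curves over $K$ and
\[
|S(E_1)\cap S(E_2)|\geq(\tfrac12+\varepsilon)\,|S(E_1)\cup S(E_2)|,
\]
then $E_1$ and $E_2$ are isogenous over $\bar K$.
\end{theorem}

\begin{theorem}\label{FM}
For every $g\geq0$ there is a constant $p_0(g)$ with the following property. Let $B$ be a smooth projective geometrically connected curve of genus at most $g$ over a field $k_0$ of characteristic $p\geq p_0(g)$, and let $K=k_0(B)$. Two non-isotrivial elliptic curves $E_1$, $E_2$ over $K$ are $K$-isogenous if and only if the $\Aut(\bar K/K)$-modules $E_1[p](\bar K)$ and $E_2[p](\bar K)$ are isomorphic. In particular, they are $K$-isogenous if the group schemes $E_1[p]$ and $E_2[p]$ are isomorphic.
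\end{theorem}

\begin{remark}
A lower bound on $p$ is needed. For $p=13$ the only supersingular value is $5$, so the non-isogenous curves with invariants $t$ and $2t-5$ have the same supersingular places. The constant in Theorem \ref{FM} has to depend on $g$, since any two of the characters $\chi_E$ agree after a finite extension of $K$. We do not claim that the proportion $1/2$ in Theorem \ref{SS} is optimal.
\end{remark}

Both theorems will be deduced from the next one.

\begin{theorem}\label{ODE}
For every $g\geq0$ there is a constant $p_1(g)$ with the following property. Let $K$ be a function field of genus at most $g$ over $k$, with $p\geq p_1(g)$. If $j_1,j_2\in K$ are separating and $j_2^*\theta=\pm j_1^*\theta$, then elliptic curves with invariants $j_1$ and $j_2$ are isogenous over $\bar K$.
\end{theorem}

\subsection{The proof of Theorem \ref{ODE}}

\subsubsection{}
Suppose that the two curves are not isogenous. In this subsection, implied constants depend only on $g$, and $p$ is large in terms of $g$.

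The extension $K/k(j_1,j_2)$ is separable, so we may assume $K=k(j_1,j_2)$. By symmetry we may also assume $d:=\deg j_1\geq\deg j_2$. Choose $u\in\F_p^\times$ with $j_2^*\theta=u^mj_1^*\theta$. Let $C_0\subset X\times X$ be the curve with generic point $(j_1,j_2)$, and let $C$ be its lift with multiplier $u$. We abbreviate $n_\infty(j_1)$ and $n_w(j_1)$ to $n_\infty$ and $n_w$. Our aim is to show that these numbers are small compared with $d$, which will contradict Lemma \ref{szpiro}. We proceed in steps.
\smallskip

{\sl Step 1.} The correspondence $C$ and its translates.
\smallskip

We use the notation of \ref{setR}. The differential equation gives $S_1\smallsetminus R=S_2\smallsetminus R$, and each place in this set yields a regular point. By (\ref{counts}), $C$ has type $(d,O(1/p))$. By Lemma \ref{match} (b), each place counted by $n_w$ yields at least one special point, because its ramification index divides $w-1$. Thus
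\begin{equation}\label{nw}
n_w\leq\nu_w(C)\leq\mu_w(C).
\end{equation}

Let $\mathcal P$ be the set of primes $\ell\neq p$ with $\ell\geq\ell_0(g)$, where $\ell_0(g)$ is given by Lemma \ref{monodromy}. Let $\mathcal N$ be the set of squarefree products of primes in $\mathcal P$. By Proposition \ref{free}, the correspondences $T_{n'}CT_n$ for $n,n'\in\mathcal N$ are reduced, and those for different pairs $(n,n')$ have no common component. By Lemmas \ref{type} and \ref{hecke} (a), $T_{n'}CT_n$ has type $(\psi(n)\psi(n')d,O(1/p))$. So if $A$ is a non-negative combination of such translates with a common multiplier, then $\delta(A)\ll|A|/p$. Proposition \ref{three} now gives
\begin{equation}\label{main}
\sum\nolimits_\rho\Xi_\rho(A)^2+\nu_w(A)^2\ll\frac{|A|^2}{p^2}+p\,\|A\|^2 .
\end{equation}

{\sl Step 2.} If $d\leq p^2$, then $\sum_\rho\Xi_\rho(C)\ll d/\log p$.
\smallskip

Put $M=pd^{-1/3}$, so that $p^{1/3}\leq M\leq p$, and consider
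\[
A=\sum_{n\in\mathcal N,\ n\leq M}\frac1n\,T_nCT_n .
\]
We give the two factors $T_n$ the multipliers $n$ and $n^{-1}$, so that $A$ has multiplier $u$. The standard estimate $\sum_{n\leq M}(\psi(n)/n)^2\ll M$ gives $|A|\ll M^2d$ and $\|A\|^2\ll Md$.

By (\ref{ximult}) and Lemma \ref{hecke} (b),
\[
\Xi_\rho(T_nCT_n)\geq\sum_{ab=n}\Xi_{a/b}(T_n)\,\Xi_\rho(C)\,\Xi_{b/a}(T_n)\geq2^{\omega(n)}\,n\,\Xi_\rho(C),
\]
where $\omega(n)$ is the number of prime factors of $n$. We also have
\[
\sum_{n\in\mathcal N,\ n\leq M}2^{\omega(n)}\gg M\log M .
\]
Indeed, $\prod_{\ell\geq\ell_0}(1+2\ell^{-s})$ is the square of the Riemann zeta function times a Dirichlet series which converges absolutely for $\Re s>1/2$ and is non-zero at $1$; and leaving out the prime $p$ removes at most one term. Hence $\Xi_\rho(A)\gg M\log p\cdot\Xi_\rho(C)$, and (\ref{main}) gives
\[
\sum\nolimits_\rho\Xi_\rho(C)^2\ll\frac1{(\log p)^2}\Big(\frac{M^2d^2}{p^2}+\frac{pd}M\Big)=\frac{2\,d^{4/3}}{(\log p)^2}.
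\]

If $\Xi_\rho(C)\neq0$, then $\rho=e_2/e_1$, where $e_1$, $e_2$ are the orders of a common pole of $j_1$ and $j_2$. The sum of $e_1+e_2$ over all common poles is at most $2d$. Separating the cases $e_1+e_2\leq d^{1/3}$ and $e_1+e_2>d^{1/3}$, we find at most $3d^{2/3}$ such $\rho$. The claim follows from the Cauchy--Schwarz inequality.
\smallskip

{\sl Step 3.} For all $d$, we have $n_\infty\ll d/\log p$.
\smallskip

At most $d/p$ poles of $j_1$ have order divisible by $p$. By Lemma \ref{match} (a) and \ref{cusps}, each of the others is a common pole and contributes $\sqrt{e_1e_2}\geq1$ to $\Xi_{e_2/e_1}(C)$. For $d\leq p^2$ we conclude by Step 2.

For $d>p^2$, apply (\ref{main}) to $A=C$ to get $\sum_\rho\Xi_\rho(C)^2\ll d^2/p$. The poles with $e_1+e_2\leq p^{1/4}$ involve at most $p^{1/2}$ values of $\rho$, so their number is $O(dp^{-1/4})$ by the Cauchy--Schwarz inequality. At most $2dp^{-1/4}$ common poles have $e_1+e_2>p^{1/4}$.
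\smallskip

{\sl Step 4.} If $d\geq p$, then $n_w\ll d\,(\log\log p)^{-1/2}$.
\smallskip

Divide the primes $\ell\in\mathcal P$ with $\ell\equiv1\bmod12$ and $\ell\leq p^{1/2}$ into two classes, according to the sign $\ell^m\bmod p$. By Mertens' theorem for progressions, one of the two classes, say $\mathcal L$, satisfies
\[
L:=\sum\nolimits_{\ell\in\mathcal L}1/\ell\gg\log\log p .
\]
Choose the $T_\ell$ for $\ell\in\mathcal L$ with a common multiplier, and put $A=\sum_{\ell\in\mathcal L}\ell^{-1}T_\ell C$. Then $|A|\ll p^{1/2}d$ and $\|A\|^2\ll Ld$. By Lemma \ref{hecke} (c) and (\ref{nw}), we have $\nu_w(A)\geq Ln_w$. So (\ref{main}) gives
\[
L^2n_w^2\ll d^2/p+pLd\ll Ld^2 .
\]

{\sl Step 5.} If $d<p$, then $n_w\ll d\,(\log p)^{-1/25}$.
\smallskip

All the poles of $j_1$ now have order prime to $p$. By Lemma \ref{match} (a), every point of $C(\xi_x)$ is centered at a cusp when $x$ is a cusp, and $\Xi(C)=\sum_\rho\Xi_\rho(C)$. For $N\geq1$ write the $N$-fold composition of $C$ as
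\[
C^N=\sum\nolimits_ia_iD_i,
\]
where the $D_i$ are distinct reduced $G$-orbits of integral curves. Each $D_i$ is horizontal. It has a branch at $(x,y)$ for some cusp $y$, so $\Xi(D_i)\geq1$.

We first treat the components of small degree. By Step 2 there is a constant $c=c(g)$ with
\[
\sum_{|D_i|\leq p^3}a_i\,\mu_w(D_i)\leq p^3\sum_ia_i\,\Xi(D_i)=p^3\,\Xi(C)^N\leq p^3\Big(\frac{cd}{\log p}\Big)^N .
\]
If $|D_i|>p^3$, then Proposition \ref{three} (b) gives
\[
\mu_w(D_i)\ll\big(|D_i|\,\delta(D_i)\big)^{1/2}+p^{-1/2}|D_i| .
\]
By Lemma \ref{type}, $C^N$ has type $(d^N,O(N/p))$. Since $\delta$ is linear and non-negative, the Cauchy--Schwarz inequality yields, with implied constants independent of $N$,
\[
\sum_{|D_i|>p^3}a_i\,\mu_w(D_i)\ll\big(|C^N|\,\delta(C^N)\big)^{1/2}+p^{-1/2}|C^N|\ll(N/p)^{1/2}d^N .
\]

By (\ref{nw}) and (\ref{mumult}), we have $n_w^N\leq\mu_w(C^N)$. Take $N=\lceil6\log p/\log\log p\rceil$. For large $p$ we obtain $(n_w/d)^N\leq p^3(c/\log p)^N+p^{-1/4}$. Hence
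\[
\frac{n_w}d\leq\frac{c\,p^{3/N}}{\log p}+p^{-1/(4N)}\leq\frac c{(\log p)^{1/2}}+\frac1{(\log p)^{1/25}} .
\]

{\sl Step 6.} Conclusion.
\smallskip

By Steps 3, 4 and 5, we have $n_\infty+n_2+n_3\leq d/12$ when $p$ is large. Lemma \ref{szpiro} then gives $d\leq24g$. But $j_1$ has a pole, so Step 3 gives $d\gg\log p$. For large $p$ this is a contradiction.\qed

\subsection{The proofs of the main theorems}

\subsubsection{}\label{descend}
Let $E_1$, $E_2$ be non-isotrivial elliptic curves over a function field $K$ of genus at most $g$ over $k$. Write $j(E_i)=j_i^{p^{t_i}}$ with $j_i\in K$ separating. Over $\bar K$, the curve $E_i$ is isogenous to a curve with invariant $j_i$. The set of supersingular values is stable under Frobenius, so $S(E_i)=S_i$ in the notation of \ref{setR}. With $d=\max(d_1,d_2)$, the estimates (\ref{counts}) give
\begin{equation}\label{union}
|S_1\cup S_2|\geq(h-2g-2)\,d,\qquad |R|\leq(4g+10)\,d .
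\end{equation}

\begin{proof}[Proof of Theorem \ref{SS}]
By the hypothesis and (\ref{union}),
\[
2\,|S_1\cap S_2|-|S_1\cup S_2|\geq2\varepsilon\,(h-2g-2)\,d .
\]
This exceeds $10(g+2d)$ when $p$ is large in terms of $g$ and $\varepsilon$. Proposition \ref{dichotomy} then shows that $j_2^*\theta=\pm j_1^*\theta$, and Theorem \ref{ODE} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FM}]
The curves are ordinary, so $\Aut(\bar K/K)$ acts on $\varprojlim_n E_i[p^n](\bar K)$ by a character $\tilde\chi_i$ with values in $\Z_p^\times$, which lifts $\chi_{E_i}$. Suppose that the curves are isogenous over $\bar K$. Then $\Hom_{\bar K}(E_1,E_2)\simeq\Z$, and $\Aut(\bar K/K)$ acts on this group by a sign character $\kappa$. A generator is injective on the above Tate modules, so $\tilde\chi_2=\kappa\tilde\chi_1$. As $p$ is odd, $\chi_{E_1}=\chi_{E_2}$ holds exactly when $\kappa$ is trivial, that is, when the curves are $K$-isogenous.

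It remains to show that $\chi_{E_1}=\chi_{E_2}$ implies isogeny over $\bar K$. For this we may assume that $k_0=k$ is algebraically closed, and we use the notation of \ref{descend}. For an invariant differential $\omega_i$ on $E_i$, the class of $H_i=\Ha(E_i,\omega_i)$ in $K^\times/K^{\times(p-1)}$ corresponds under Kummer theory to $\chi_{E_i}$, up to a universal sign (\cite[12.8]{KM}). Hence $\ord_PH_1\equiv\ord_PH_2\bmod(p-1)$ at every place $P$.

The curves become semistable over the extension of degree $12$ of the completion $K_P$. So $12\ord_PH_i$ is congruent modulo $p-1$ to the order of vanishing of the Hasse invariant of the semistable model. This order is $0$ if $P\notin S_i$. If $P\in S_i\smallsetminus R$, it is $12p^{t_i}$, which is congruent to $12$. Since $p-1>12$, the symmetric difference of $S_1$ and $S_2$ is contained in $R$. By (\ref{union}), we have $|S_1\cap S_2|\geq\frac34|S_1\cup S_2|$ for large $p$. We conclude by Theorem \ref{SS} with $\varepsilon=1/4$.
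\end{proof}

\appendix

\section{Hecke translates}

Here we show that the Hecke translates used in \S 5 do not overlap. Throughout, $K$ is a function field of genus at most $g$ over $k$, and $\Pi=\Aut(\bar K/K)$.

\subsection{Monodromy}

The two lemmas below are well known (cf. \cite{CH} for the first). We recall the arguments because the constant has to be independent of $p$, and because $k$ is algebraically closed.

\begin{lemma}\label{monodromy}
There is a constant $\ell_0(g)\geq5$, independent of $p$, with the following property. Let $\mathcal P$ be the set of primes $\ell\geq\ell_0(g)$ with $\ell\neq p$. For every non-isotrivial elliptic curve $E$ over $K$, the map $\Pi\to\prod_{\ell\in\mathcal P}\SL(T_\ell E)$ is surjective.
\end{lemma}

\begin{proof}
If the image $H$ of $\Pi$ in $\PSL_2(\F_\ell)$ is a proper subgroup, then $K$ contains the function field of $X(\ell)/H$. The cover $X(\ell)\to X$ is tame, and it has the same Galois group and inertia groups as in characteristic $0$ (\cite{Igusa}). So $X(\ell)/H$ has the same genus as in characteristic $0$. Only finitely many congruence subgroups of $\PSL_2(\Z)$ have genus at most $g$ (\cite{Dennin}), and this bounds $\ell$.

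For $\ell\geq5$, no proper closed subgroup of $\SL_2(\Z_\ell)$ maps onto $\PSL_2(\F_\ell)$ (\cite[IV.3.4]{Serre}). This gives surjectivity onto each factor. It also shows that $\PSL_2(\F_\ell)$ is the only finite simple quotient of $\SL_2(\Z_\ell)$. The statement for the product now follows from Goursat's lemma.
\end{proof}

\begin{lemma}\label{tate}
Let $E_1$, $E_2$ be non-isotrivial elliptic curves over $K$ and let $\ell\in\mathcal P$. If some isomorphism $V_\ell E_2\simeq V_\ell E_1$ commutes with an open subgroup of $\Pi$, then the curves are isogenous over $\bar K$.
\end{lemma}

\begin{proof}
After a finite extension of $K$, the isomorphism commutes with $\Pi$. The images of $\Pi$ remain open in $\SL_2(\Z_\ell)$, so $\Hom_\Pi(V_\ell E_2,V_\ell E_1)$ is a line. Choose a finitely generated subfield $k_1\subset k$, and a function field $K_1$ over $k_1$ with $K=kK_1$, over which both curves are defined. The image of $\Pi$ is normal in the absolute Galois group of $K_1$, so the latter group acts on this line by a character. The Weil pairing shows that its square is trivial. We conclude by Zarhin's theorem \cite{Zarhin}: over a finitely generated field of odd characteristic, $\Hom(E_2,E_1)\otimes\Q_\ell$ is the space of Galois equivariant maps $V_\ell E_2\to V_\ell E_1$.
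\end{proof}

\subsection{Disjointness of translates}

\subsubsection{}
Suppose now that $K=k(j_1,j_2)$, where $j_i=j(E_i)$, and that the non-isotrivial curves $E_1$, $E_2$ over $K$ are not isogenous over $\bar K$. For $j,j'\in\bar K\smallsetminus k$, write $j\sim j'$ if the corresponding curves are linked by a cyclic isogeny whose degree has all its prime factors in $\mathcal P$. This is an equivalence relation. The degree $\Delta(j,j')$ of the isogeny is well defined, because the curves have endomorphism ring $\Z$. Let $I_i$ be the class of $j_i$, and put
\[
\Gamma=\{\sigma\in\Aut(\bar K/k)\ |\ \sigma I_1=I_1,\ \sigma I_2=I_2\}\supset\Pi .
\]

\begin{lemma}\label{tree}
The group $\Gamma$ fixes $j_1$ and $j_2$.
\end{lemma}

\begin{proof}
For $\ell\in\mathcal P$, let $\mathcal T_\ell$ be the tree of homothety classes of lattices in $V_\ell E_1$, with base vertex $o_\ell=[T_\ell E_1]$. The set $I_1$ is the restricted product of the vertex sets of these trees, and $\ord_\ell\Delta$ is the distance in $\mathcal T_\ell$. Since $\Gamma$ preserves $\Delta$, it acts on each $\mathcal T_\ell$ by isometries. By symmetry, it is enough to show that it fixes each $o_\ell$.

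Let $\Gamma_0\subset\Gamma$ be the normal subgroup that fixes $I_2$ pointwise. It fixes the transcendental element $j_2$, so its orbits on $\bar K$ are finite. Hence its fixed locus in the geometric realization of $\mathcal T_\ell$ is non-empty. This locus is closed, convex and $\Gamma$-stable. By Lemma \ref{monodromy}, $\Pi$ acts transitively on each sphere around $o_\ell$. So the locus is either a closed ball around $o_\ell$ or the whole tree. In the first case, $\Gamma$ fixes the center $o_\ell$.

In the second case, the kernel of $\Pi\to\prod_{\ell'\in\mathcal P}\SL(T_{\ell'}E_2)$ acts trivially on $\mathcal T_\ell$, since it lies in $\Gamma_0$. It therefore acts by $\pm1$ on $T_\ell E_1$. We obtain a continuous surjection
\[
\prod\nolimits_{\ell'\in\mathcal P}\SL(T_{\ell'}E_2)\to\SL(T_\ell E_1)/\{\pm1\}.
\]
For $\ell'\neq\ell$, the image of the factor at $\ell'$ is a closed normal subgroup which cannot map onto $\PSL_2(\F_\ell)$. So it is pro-$\ell$. It is then trivial, since $\SL_2(\Z_{\ell'})$ has no quotient of order $\ell$. The factor at $\ell$ thus gives an isomorphism of Lie algebras $\mathfrak{sl}(V_\ell E_2)\simeq\mathfrak{sl}(V_\ell E_1)$. Such an isomorphism is conjugation by a linear isomorphism $V_\ell E_2\simeq V_\ell E_1$, which then commutes with an open subgroup of $\Pi$. This contradicts Lemma \ref{tate}.
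\end{proof}

\begin{proposition}\label{free}
Let $C_0\subset X\times X$ be the curve with generic point $(j_1,j_2)$, and let $j,j'\in\bar K\smallsetminus k$. There is at most one quadruple $(n,x_1,x_2,n')$, with $n$, $n'$ squarefree products of primes in $\mathcal P$, such that
\[
\Phi_n(j,x_1)=0,\qquad (x_1,x_2)\in C_0(\bar K),\qquad \Phi_{n'}(x_2,j')=0 .
\]
Consequently, if $C$ is a lift of $C_0$, the correspondences $T_{n'}CT_n$ are reduced, and those for different pairs $(n,n')$ have no common component.
\end{proposition}

\begin{proof}
The group $\Aut(\bar K/k)$ is transitive on the non-constant points of $C_0(\bar K)$. Given two quadruples, we may therefore assume that the first has $(x_1,x_2)=(j_1,j_2)$, and that the second has $(x_1,x_2)=(\sigma j_1,\sigma j_2)$ for some $\sigma\in\Aut(\bar K/k)$. Then $\sigma j_1\sim j\sim j_1$ and $\sigma j_2\sim j'\sim j_2$, so $\sigma\in\Gamma$. By Lemma \ref{tree}, the two pairs $(x_1,x_2)$ agree. Hence so do $n=\Delta(j,x_1)$ and $n'=\Delta(x_2,j')$.

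For the last assertion, let $\xi\in Y(\bar K)$ be non-constant. By \ref{lift} and the first assertion, every point of $(T_{n'}CT_n)(\xi)$ has weight one, and these sets are disjoint for different pairs $(n,n')$.
\end{proof}

\end{document}
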